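\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\newcommand{\n}{\nabla}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\calC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\gro}{\mathfrak o}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Flat}{\operatorname{Flat}}
\newcommand{\tauBH}{\tau^{\operatorname{BH}}}
\newcommand{\Argc}{\langle\mathbf{Arg}_\n,c(\eps)\rangle}

\begin{document}

\title[The torsion quadratic form via cutting and pasting]
{The Torsion Quadratic Form of a Flat Vector Bundle via Cutting and Pasting}
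\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Braverman and Kappeler on the value of their torsion
quadratic form at the Farber-Turaev torsion. The proof uses neither the refined analytic torsion
nor any version of the Cheeger-M\"uller theorem, and it involves no Witten deformation and no
boundary value problem. One variational lemma shows both that the form is independent of the metric
and that its ratio to the combinatorial expression obeys a cut-and-paste rule. Counting handles
then shows that this ratio is $\pm1$. We also correct a sign in the original statement and recover
the relations with the Cappell-Miller and Burghelea-Haller torsions.
\end{abstract}
\maketitle

\section{Introduction}

Let $(E,\n)$ be a flat complex vector bundle over a closed connected oriented manifold $M$ of
dimension $d=2r-1$. In \cite{BK}, Braverman and Kappeler used the square of the odd signature
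operator to construct the {\em torsion quadratic form} $\tau_\n$ on the line $\Det H^\bullet(M,E)$.
They showed that it is independent of the Riemannian metric, that it is dual to the torsion of
Cappell and Miller \cite{CM}, and that it agrees up to sign with the torsion of Burghelea and Haller
\cite{BH} when the latter exists.

The same line contains the combinatorial torsion $\rho_{\eps,\gro}(\n)$ of Farber and Turaev
\cite{FT}, which depends on an Euler structure $\eps$ and a cohomological orientation $\gro$. Let
$c(\eps)\in H_1(M,\ZZ)$ be the characteristic class of $\eps$, and let $e^{2\pi i\Argc}$ denote the
determinant of the monodromy of $\n$ along $c(\eps)$. Set
\begin{equation}\label{E:R}
  R(M,E)\ :=\ \tau_\n\big(\rho_{\eps,\gro}(\n)\big)\cdot e^{-2\pi i\Argc}.
\end{equation}
The main comparison theorem of \cite{BK}, Theorem~4.8, states that $R$ is a constant of modulus one
on each connected component of the space $\Flat(E)$ of flat connections, and that $R=1$ on the
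components which contain an acyclic Hermitian connection. Theorem~4.7 there adds that $R=\pm1$ if
$E$ carries a non-degenerate symmetric bilinear form. We prove in Theorem~\ref{T:main} that
\begin{equation}\label{E:main}
  R(M,E)\ =\ \pm1\qquad\text{for every flat bundle},
\end{equation}
that the sign is locally constant, and that at an acyclic Hermitian connection it is $(-1)^z$, where
\begin{equation}\label{E:z}
  z\ =\ r\cdot\operatorname{rank}E\cdot\sum_{j}\dim H_{2j}(M,\mathbb R).
\end{equation}
The factor $(-1)^z$ is missing from \cite[Theorem~4.8(ii)]{BK}, which as printed fails for the
circle, see Remark~\ref{R:circle}.

The proof in \cite{BK} passes through the refined analytic torsion \cite{BKdet,BKhol,BKBH}. It thus
depends on the $\eta$-invariant of a non-self-adjoint operator and on the Bismut-Zhang extension
\cite{BZ} of the Cheeger-M\"uller theorem. Theorem~4.7 of \cite{BK} needs in addition the Witten
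deformation of non-self-adjoint Laplacians \cite{BH2,SZ}. By adapting \cite{SZ}, Cappell and Miller
\cite{CM} later proved a Cheeger-M\"uller theorem for their torsion for all flat bundles. So what is
new in \eqref{E:main} is the proof. Unlike \cite{CM}, we do not address the sign on the remaining
components.

We assume no comparison theorem between analytic and combinatorial torsions. Given two closed
manifolds containing the same collar, we rotate the two copies of the collar into each other. After
a quarter turn the manifolds have exchanged halves. We rotate forms and simplicial cochains
together, so the mapping cone of the de Rham map stays acyclic. The derivative of $R$ is then a
trace taken over the collar, and it vanishes because the generator of rotations is traceless. Hence
a surgery multiplies $R$ by a factor which depends only on its index and on the rank of $E$. A
handle decomposition of $M\times[0,1]$ now gives $R^2=1$.

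The closest earlier method is that of Vishik \cite{Vi}, simplified by Lesch \cite{Le}, see also
\cite{BL}. They obtain a gluing formula for the Ray-Singer torsion by deforming a transmission
condition into absolute and relative boundary conditions, and Vishik deduces the Cheeger-M\"uller
theorem from it. We take from these works the idea of varying the gluing, and from \cite{Le} the
idea of expressing the variation by a gauge transformation on a collar. Our rotation makes boundary
conditions unnecessary, and the cone replaces the study of long exact sequences. Following the ratio
of two torsions through surgeries goes back to Cheeger \cite{Ch} and M\"uller \cite{Mu}, and the
count of handles is familiar from the theory of SKK invariants \cite{KKNO}. The heat trace
computation in Lemma~\ref{L:var} follows Ray and Singer \cite{RS}. Other short arguments for the
Ray-Singer torsion \cite{Br,Ya} rely on the Witten deformation.

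We use without proof standard facts on heat kernels and torsions of finite complexes, the de Rham
and Hodge theorems, smooth triangulations and handle decompositions, and the combinatorial
properties of $\rho_{\eps,\gro}$ recalled in Subsection~\ref{SS:FT}.

\section{The Quadratic Form of a Finite Dimensional Complex}

In this section we collect the linear algebra. For a finite dimensional complex $V$ put
$\Det V=\bigotimes_j\Det(V^j)^{(-1)^j}$, and let $\phi:\Det V\to\Det H^\bullet(V)$ be the canonical
isomorphism \cite{Mi}. Its sign convention does not affect the values of quadratic forms.

\subsection{The definition}
Let $(V,\partial)$ have degrees $0,\dots,d$, and let $\Gamma$ be an involution with
$\Gamma V^j=V^{d-j}$. Call $e=\bigotimes_je_j^{(-1)^j}\in\Det V$ {\em balanced} if
$\Gamma e_j=\pm e_{d-j}$ for all $j$. Since $d$ is odd, such an element exists and is unique up to
sign. The form of \cite[Definition~2.2]{BK} is the quadratic form $\tau_V$ on $\Det H^\bullet(V)$
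with $\tau_V(\phi(e))=1$. It is multiplicative under direct sums and is unchanged if $\Gamma$ is
replaced by $-\Gamma$.

\begin{Lem}\label{L:fd}
Put $\delta=\Gamma\partial\Gamma$ and $\Delta=\partial\delta+\delta\partial$. If $\Delta$ is
invertible, then $V$ is acyclic and $\tau_V(1)=\prod_j\det(\Delta|_{V^j})^{(-1)^jj}$.
\end{Lem}
\begin{proof}
Put $B^j=\delta V^{j+1}$. Then $V^j=\partial B^{j-1}\oplus B^j$, the maps
$\Gamma\partial:B^j\to B^{d-1-j}$ are isomorphisms, and $(\Gamma\partial)^2=\Delta$ on $B^j$. Choose
non-zero $b_j\in\Det B^j$ and write $\Gamma\partial b_j=\mu_jb_{d-1-j}$. The elements
$e_j=\Gamma b_{d-j}\wedge b_j$ define a balanced element, while the elements
$\partial b_{j-1}\wedge b_j=\mu_{j-1}e_j$ define $\pm\phi^{-1}(1)$. Hence
\[
  \tau_V(1)\ =\ \prod_j\mu_j^{2(-1)^{j+1}}\ =\ \prod_j(\mu_j\mu_{d-1-j})^{(-1)^{j+1}}
  \ =\ \prod_j\det(\Delta|_{B^j})^{(-1)^{j+1}}.
\]
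It remains to use $\det(\Delta|_{V^j})=\det(\Delta|_{B^{j-1}})\det(\Delta|_{B^j})$.
\end{proof}

\subsection{Mapping cones}
The {\em cone} of a chain map $I:V\to C$ is the complex with terms $V^j\oplus C^{j-1}$ and
differential $D(\omega,u)=(\partial\omega,\,I\omega-\partial u)$. It is acyclic if and only if $I$
is a quasi-isomorphism. In that case, for non-zero $e\in\Det V$ and $c\in\Det C$, the
multiplicativity of torsion \cite[\S3]{Mi} gives
\begin{equation}\label{E:cone}
  I_*\phi(e)\ =\ \pm\,y\,\phi(c),\qquad y:=\phi(e\otimes c^{-1})\in\CC\setminus\{0\},
\end{equation}
where the last $\phi$ is that of the cone. Locally, $y$ is an alternating product of minors of $D$.
Suppose that $D$ depends on a parameter $s$ and that $\dot D=[X,D]$ at $s=0$, with $X$ of degree
zero. Then $D_s$ agrees to first order with $e^{sX}D_0e^{-sX}$. As $e^{sX}$ acts on the determinant
line by $e^{s\Str X}$, where $\Str$ is the supertrace, we get
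\begin{equation}\label{E:ydot}
  \dot y/y\ =\ -\Str X\qquad\text{at }s=0.
\end{equation}

\section{The Quadratic Form of a Flat Vector Bundle and Its Variation}

In this section we recall the definition of $\tau_\n$, prove the variational lemma, and deduce the
independence of the metric. Here $M$ need not be connected.

\subsection{The analytic setting}
Let $\Omega=\Omega^\bullet(M,E)$, with the $C^\infty$ topology. A metric $g$ defines the involution
$\Gamma(g)=i^r(-1)^{j(j+1)/2}*$ on $j$-forms. By a {\em chirality operator} we mean
$\Gamma=\Gamma(g)\otimes\sigma$, where $\sigma$ is an involutive endomorphism of $E$. The case
$\sigma\ne1$ is needed only for Theorem~\ref{T:BH}. Put
\[
  \delta=\Gamma\n\Gamma,\qquad \Delta=\n\delta+\delta\n=(\Gamma\n+\n\Gamma)^2.
\]
The operator $\Delta$ is of Laplace type and commutes with $\n$ and $\Gamma$. As $t\to0$, its heat
kernel is $O(t^\infty)$ with all derivatives away from the diagonal, and on the diagonal it has an
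expansion in the powers $t^{k-d/2}$, $k\ge0$, smoothly in parameters \cite[Ch.~2]{BGV}. Since $d$ is
odd, there is no constant term.

We also need differentials which are not connections. Say that an operator has order $\le1$ if it
lowers Sobolev regularity by at most one. Call a smooth family $\n_s$ of differentials of order
$\le1$ on $\Omega$ {\em admissible} if
\begin{itemize}
\item[(a)] $\Delta_s$ is the sum of a Laplace type operator and an operator of order $\le1$, both
smooth in $s$;
\item[(b)] the traces of $e^{-t\Delta_s}$ on the spaces $\Omega^j$ have expansions in the powers
$t^{k-d/2}$, which may be differentiated in $s$.
\end{itemize}
By (a) and perturbation theory \cite{Ka}, $\Delta_s$ has compact resolvent, almost all of its
eigenvalues lie in a sector in the right half-plane, and $e^{-t\Delta_s}$ is an analytic semigroup
on every Sobolev space, with a smooth kernel for $t>0$.

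\subsection{The definition}
Let $P$ be the spectral projection of $\Delta$ for the eigenvalues of modulus $\le\lambda$, and put
$Q=1-P$, $V=P\Omega$. The operator $S=\delta\Delta^{-1}Q$ satisfies $\n S+S\n=Q$, so the finite
dimensional complex $V$ has the same cohomology as $\Omega$. Following \cite{BK}, set
\begin{equation}\label{E:tau}
  \tau_\n\ :=\ \Pi_\lambda(\Delta)\cdot\tau_V,\qquad
  \Pi_\lambda(\Delta)\ :=\ \prod_j\det(\Delta|_{Q\Omega^j})^{(-1)^jj},
\end{equation}
with $\zeta$-regularized determinants. Lemma~\ref{L:fd}, applied to the spectral subspace between
two values of $\lambda$, shows that $\tau_\n$ is independent of $\lambda$. Let $N$ be multiplication
by $j$ on $\Omega^j$, and let $\boldsymbol\Gamma$ be Euler's gamma function. For large $\lambda$ the
kernel of $e^{-t\Delta}Q$ decays exponentially as $t\to\infty$, and
\begin{equation}\label{E:zeta}
  \Pi_\lambda(\Delta)=e^{-\zeta'(0)},\qquad
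  \zeta(w)=\frac1{\boldsymbol\Gamma(w)}\int_0^\infty t^{w-1}\Str\big(Ne^{-t\Delta}Q\big)\,dt.
\end{equation}

\subsection{The variational lemma}
Fix $\Gamma$ and an admissible family $\n_s$. Let $I_s:(\Omega,\n_s)\to(C,\partial_s)$ be a smooth
family of continuous quasi-isomorphisms, where $C$ is a fixed finite dimensional graded space and
$\partial_s$ is smooth in $s$. Let $(\K,D_s)$ be the cone of $I_s$. Fix a non-zero $c\in\Det C$ and
set
\[
  F(s)\ :=\ \tau_{\n_s}\big(I_{s*}^{-1}\phi(c)\big).
\]

If $X$ is a continuous operator on $\Omega$ and $h$ has a smooth kernel, then so does $Xh$: one
applies $X$ in the first variable. Thus $\Tr(Xh)$ is defined, and it is continuous in the kernel of
$h$. The supertrace of an operator on $\K$ is the sum of the supertraces of its two diagonal blocks,
for the grading of $\K$. Call a continuous operator $X$ of degree zero on $\K$ {\em negligible} if,
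as $t\to0$,
\[
  \Str\big(X(e^{-t\Delta}\oplus1)\big)\ =\
  \text{(a linear combination of negative powers of $t$)}\ +\ O(t^{1/2}).
\]
A continuous operator of finite rank and supertrace zero is negligible, because
$e^{-t\Delta}\omega=\omega+O(t)$ in $\Omega$.

\begin{Lem}\label{L:var}
If $\dot D=[X,D]$ at $s=s_0$ for a negligible $X$, then $\dot F(s_0)=0$.
\end{Lem}
\begin{proof}
Let $s_0=0$. Take a large $\lambda$ which is not the modulus of an eigenvalue of $\Delta_0$, and let
$s$ be small. Operators without a subscript are taken at $s=0$.

{\em Splitting the cone.} The invertible operator $U_s=P_sP+Q_sQ$ commutes with $\Gamma$ and
satisfies $P_sU_s=U_sP$. Define $L_s(\omega,u)=(U_s\omega,\,u+I_sS_sU_s\omega)$. The identity
$\n_sS_s+S_s\n_s=Q_s$ gives
\[
  L_s^{-1}D_sL_s(\omega,u)\ =\ \big(U_s^{-1}\n_sU_s\omega,\ I_sU_sP\omega-\partial_su\big).
\]
This differential preserves the fixed decomposition $\K=(V\oplus C)\oplus Q\Omega$. Its derivative
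at $s=0$ is $[\tilde X,L^{-1}DL]$, where
\[
  \tilde X\ =\ L^{-1}XL-L^{-1}\dot L\ =\ X+[L^{-1}X,\,L-1]-L^{-1}\dot L .
\]
The operators $L-1$ and $\dot L$ have finite rank. Moreover $\Str(L^{-1}\dot L)=\Str\dot U=0$, since
$\dot U=\dot P(P-Q)$ and $P\dot PP=Q\dot PQ=0$. Hence $\tilde X$ is negligible. Let $X'$ and $X''$
be its diagonal blocks on $V\oplus C$ and on $Q\Omega$. Then
\begin{equation}\label{E:f}
  f(t):=\Str\big(X''e^{-t\Delta}Q\big)\ =\ \text{(negative powers of $t$)}-\Str X'+O(t^{1/2}).
\end{equation}

{\em Small eigenvalues.} The first summand is the cone of $I_sU_s|_V$. Applying \eqref{E:cone} and
\eqref{E:ydot} with a balanced $e\in\Det V$, we obtain
\begin{equation}\label{E:F}
  F(s)\ =\ \Pi_\lambda(\Delta_s)\,y(s)^{-2},\qquad \partial_s\log y^{-2}\big|_{s=0}\ =\ 2\Str X'.
\end{equation}

{\em Large eigenvalues.} We now work on $Q\Omega$ with the differential $U_s^{-1}\n_sU_s$, whose
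derivative is $\dot\n=[X'',\n]$. Put $h=e^{-t\Delta}$. We have $[N,\n]=\n$ and $[N,\delta]=-\delta$,
the supertrace vanishes on supercommutators, and conjugation by $\Gamma$ reverses its sign.
Therefore
\[
  \Str(N\dot\Delta h)\ =\ \Str(\dot\n\delta h)-\Str(\dot\delta\n h)\ =\ 2\Str(\dot\n\delta h)
  \ =\ 2\Str(X''\Delta h)\ =\ -2f'(t).
\]
By Duhamel's formula, $\partial_s\Str(Nh)=2tf'(t)$. We insert this in \eqref{E:zeta} and integrate
by parts for large $\operatorname{Re}w$. By \eqref{E:f}, near $w=0$ the continuation satisfies
\[
  \dot\zeta(w)\ =\ -\frac{2w}{\boldsymbol\Gamma(w)}\int_0^\infty t^{w-1}f(t)\,dt
  \ =\ 2w\Str X'+O(w^2).
\]
Thus $\partial_s\log\Pi_\lambda=-2\Str X'$, which cancels the contribution of $y$ in \eqref{E:F}.
\end{proof}

\begin{Thm}\label{T:metric}
For a flat connection $\n$, the form $\tau_\n$ is constant along any smooth path $\Gamma_s$ of
chirality operators. In particular, it does not depend on the Riemannian metric.
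\end{Thm}
\begin{proof}
Let $G_s$ be the bundle automorphism equal to $1$ in degrees $<r$ and to $\Gamma_0\Gamma_s$ in
degrees $\ge r$. It carries the pair $(\n,\Gamma_s)$ to $(G_s\n G_s^{-1},\Gamma_0)$. Fix a continuous
quasi-isomorphism $I$ from $(\Omega,\n)$ to a finite dimensional complex, for instance a spectral
projection, and put $\n_s=G_s\n G_s^{-1}$, $I_s=IG_s^{-1}$. Then $\dot D=[X,D]$ with
$X=\dot GG^{-1}\oplus0$. This is a bundle endomorphism, so it is negligible by the expansion of the
heat kernel. Now apply Lemma~\ref{L:var}.
\end{proof}

\section{The Relationship with the Farber-Turaev Torsion}

In this section we prove the main theorem. We write $R$ in terms of a triangulation, establish the
cut-and-paste rule, and apply it to handles.

\subsection{The Farber-Turaev torsion}\label{SS:FT}
Choose a smooth triangulation of $M$. Let $C$ be the complex of cochains which assign to each
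oriented simplex $a$ a parallel section of $E$ over $a$. Integration $I:\Omega\to C$ is a
quasi-isomorphism by the de Rham theorem. A collection $v=(v_a)$ of non-zero parallel sections of
$\Det E$ over the simplices defines, up to sign, elements $c_v\in\Det C$ and
$\rho_v=I_*^{-1}\phi(c_v)$. Write $|a|$ for the dimension of $a$ and $\hat a$ for its barycenter.
We need the following combinatorial facts from \cite{Tu} and \cite[\S\S5--7, 9]{FT}.

An Euler structure $\eps$ is represented by a chain $\xi=\sum_a(-1)^{|a|}\gamma_a$, where $\gamma_a$
is a path from a base point to $\hat a$. If the $v_a$ are obtained by transporting one vector along
these paths, then $\rho_{\eps,\gro}(\n)=\pm\rho_v$. The chain
$\eta=\sum_{a<a'}(-1)^{|a|+|a'|}[\hat a,\hat a']$, where $a<a'$ means that $a$ is a proper face of
$a'$, has boundary $2\sum_a(-1)^{|a|}\hat a$, and $c(\eps)$ is the class of $2\xi-\eta$. Neither
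$\rho_{\eps,\gro}(\n)$ nor $c(\eps)$ depends on the triangulation. Finally, if $\n$ is acyclic and
$\n^*$ is the dual connection, then
\begin{equation}\label{E:dual}
  \rho_{\eps,\gro}(\n)\ =\ (-1)^z\,e^{2\pi i\Argc}\,\rho_{\eps,\gro}(\n^*),
\end{equation}
with $z$ as in \eqref{E:z}, see \cite[\S7 and Theorem~9.4]{FT}.

\begin{Thm}\label{T:main}
Let $E$ be a complex vector bundle over a closed connected oriented manifold $M$ of odd dimension.

{\rm(i)} For each connected component $\calC$ of\/ $\Flat(E)$ there is $R_\calC\in\{1,-1\}$ such
that
\[
  \tau_\n\big(\rho_{\eps,\gro}(\n)\big)\ =\ R_\calC\cdot e^{2\pi i\Argc}
  \qquad\text{for all $\n\in\calC$ and all $\eps,\gro$.}
\]

{\rm(ii)} If $\calC$ contains an acyclic Hermitian connection, then $R_\calC=(-1)^z$.
\end{Thm}

The proof is completed in Subsection~\ref{SS:proof}.

\subsection{Cutting and pasting}
Let $v$ be defined by $\xi$. The monodromy of $\Det E$ along the loop
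$\gamma_a[\hat a,\hat a']\gamma_{a'}^{-1}$ is the constant ratio $v_a/v_{a'}$. The sum of these
loops with the signs $(-1)^{|a|+|a'|}$ is $\eta-2\xi$. Hence \eqref{E:R} becomes
\begin{equation}\label{E:Rv}
  R(M,E)\ =\ \tau_\n(\rho_v)\cdot m(v),\qquad m(v):=\prod_{a<a'}(v_a/v_{a'})^{(-1)^{|a|+|a'|}}.
\end{equation}
Multiplying one $v_a$ by $\mu$ multiplies $\tau_\n(\rho_v)$ by $\mu^{2(-1)^{|a|}}$. By the formula
for $\partial\eta$, it divides $m(v)$ by the same number. So \eqref{E:Rv} holds for every $v$, and
$R$ depends only on $M$ and the flat bundle. We use \eqref{E:Rv} for disconnected $M$ as well, so
that $R$ is multiplicative under disjoint unions.

Let $\Sigma$ be a closed oriented $(d-1)$-manifold with a flat bundle, and put
$Z=\Sigma\times[0,1]$. Let $A_1,A_2$ and $B_1,B_2$ be compact oriented $d$-manifolds with flat
bundles. Suppose that their collared boundaries are identified with $\Sigma\times0$ and with
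$\Sigma\times1$ respectively, so that each $M_{ij}=A_i\cup Z\cup B_j$ is a closed oriented manifold
with a flat bundle. We omit the bundles from the notation.

\begin{Prop}\label{P:cut}
$R(M_{11})\,R(M_{22})\ =\ R(M_{12})\,R(M_{21})$.
\end{Prop}
\begin{proof}
By Theorem~\ref{T:metric} we may use metrics assembled from fixed metrics on the pieces, equal to
one product metric on a slightly longer open collar $Z^+\supset Z$. Triangulate $Z$ and extend the
triangulation of its boundary over the $A_i$ and $B_j$, see \cite[\S10]{Mun}. Choose $v_a$ once for
each simplex. Then $m(v)$ has the same value for $M:=M_{11}\sqcup M_{22}$ as for
$M':=M_{12}\sqcup M_{21}$. We have to show the same for $\tau_\n(\rho_v)$.

{\em The rotation.} Let $(\K,D)$ and $(\K_Z,D_Z)$ be the cones of the integration maps of $M$ and of
$Z$. Both are acyclic. Since $M$ contains two copies of $Z$, restriction is a surjective chain map
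$p:\K\to\K_Z\otimes\CC^2$. Let $\K_0\subset\K_Z$ consist of the pairs of a form vanishing near
$\partial Z$ and a cochain vanishing on $\partial Z$. Extension by zero is a chain map
$\iota:\K_0\otimes\CC^2\to\K$, and $p\iota$ is the inclusion.

Let $\psi$ be a smooth function on $Z$ equal to $0$ near $\Sigma\times0$ and to $1$ near
$\Sigma\times1$, extended by these constants to $Z^+$. It acts on forms by multiplication, and on
cochains through its values at the barycenters. Put
\[
  J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad G=e^{s\psi J},\qquad
  D_s\ =\ D+\iota\,(G^{-1}D_ZG-D_Z)\,p.
\]
The operator in parentheses takes values in $\K_0\otimes\CC^2$, because $\psi$ is locally constant
near $\partial Z$. Thus $D_s$ equals $G^{-1}D_ZG$ over the collars and $D$ elsewhere. It is the cone
differential of a chain map $I_s:(\Omega,\n_s)\to(C,\partial_s)$, where
$\n_s=\n+sJ\,d\psi\wedge{}$. On the acyclic subcomplex $\Ker p$ it equals $D$, and on the quotient
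it is conjugate to $D_Z$. Hence $(\K,D_s)$ is acyclic for every $s$.

For $s=\pi/2$ we have $G=J$ near $\Sigma\times1$. Consider the map equal to $G$ over the collars, to
$1$ over $A_1,A_2,B_1$, and to $-1$ over $B_2$. It identifies the forms and cochains of $M$ with
those of $M'$, commutes with $\Gamma$, and carries $D_{\pi/2}$ to the cone differential of $M'$. It
carries $c_v$ to $\pm c_v$, since $\det G=1$. So it suffices to show that Lemma~\ref{L:var} applies,
with $c=c_v$, at every $s$.

{\em The heat kernel.} We have $\Delta_s=G^{-1}\Delta_0G$ over the two copies of $Z^+$ and
$\Delta_s=\Delta_0$ off the copies of $Z$. In particular, $\Delta_s-\Delta_0$ has order $\le1$. Let
$h_t$ be the heat kernel of $M_{11}$ restricted to $Z^+\times Z^+$. Choose cut-off functions, the
same on both copies, as follows: $\alpha$ and $\alpha'$ have compact support in $Z^+$, with
$\alpha=1$ near $Z$ and $\alpha'=1$ near the support of $\alpha$; and $\alpha''$ is $0$ near $Z$ and
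$1$ near the support of $1-\alpha$. The operator
\[
  \alpha'\,G^{-1}(h_t\otimes1)\,G\,\alpha\ +\ \alpha''e^{-t\Delta_0}(1-\alpha)
\]
tends to the identity as $t\to0$. By the decay of heat kernels away from the diagonal, it solves the
heat equation for $\Delta_s$ up to a smooth kernel which is $O(t^\infty)$. By Duhamel's formula it
differs from $e^{-t\Delta_s}$ by $O(t^\infty)$, with all derivatives in $s$ and in the space
variables. So the family $\n_s$ is admissible, and
\begin{equation}\label{E:local}
  e^{-t\Delta_s}\ =\ G^{-1}(h_t\otimes1)\,G+O(t^\infty)\qquad
  \text{as smooth kernels on }Z\times Z.
\end{equation}

{\em The operator $X$.} There is a continuous $k$ of degree $-1$ on $\K_Z$ with $D_Zk+kD_Z=1$.
Indeed, integration along $[0,1]$ and Hodge theory on $\Sigma$ give a continuous homotopy $k_0$ on
forms, extended by zero on cochains, such that the chain map $q=1-D_Zk_0-k_0D_Z$ has finite rank. If
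$k_1$ is any algebraic contraction of $\K_Z$, we may take $k=k_0+k_1q$.

The commutator $[D_Z,\psi]$ takes values in $\K_0$ and anticommutes with $D_Z$. Hence
$Y=[D_Z,\psi]\,k$ takes values in $\K_0$ and satisfies $[Y,D_Z]=[D_Z,\psi]$. It follows that
\[
  \dot D_s\ =\ \iota\,G^{-1}\big([D_Z,\psi]\otimes J\big)G\,p\ =\ [X,D_s],\qquad
  X:=\iota\,G^{-1}(Y\otimes J)\,G\,p.
\]
By \eqref{E:local},
\[
  \Str\big(X(e^{-t\Delta_s}\oplus1)\big)\ =\ \Str\big(Y(h_t\oplus1)\big)\cdot\Tr J+O(t^\infty)
  \ =\ O(t^\infty).
\]
Thus $X$ is negligible.
\end{proof}

\begin{Prop}\label{P:handles}
If $E$ is a flat bundle of rank $n$ over a compact oriented $(d+1)$-manifold $W$, then
$R(\partial W,E)=R(S^d,\CC^n)^{\chi(W)}$.
\end{Prop}
\begin{proof}
Build $W$ from the empty set by attaching handles. Parametrize each handle $D^j\times D^{d+1-j}$
compatibly with the orientation, and trivialize $E$ over it by parallel sections. Attaching the
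handle changes the boundary from $A\cup B_1$ to $A\cup B_2$, where
\[
  B_1=S^{j-1}\times D^{d+1-j},\qquad B_2=D^j\times S^{d-j}.
\]
These two pieces, with their orientations, their flat bundles, and the identification of their
boundaries, depend only on $j$ and $n$. By Proposition~\ref{P:cut}, the ratio
$\kappa_j=R(A\cup B_2)/R(A\cup B_1)$ depends neither on $A$ nor on the bundle over $A$. (For $j=0$
and $j=d+1$ this is just multiplicativity.) A cancelling pair of handles attached to a ball does not
change it, so $\kappa_j\kappa_{j+1}=1$. Hence $\kappa_j=\kappa_0^{(-1)^j}$, where
$\kappa_0=R(S^d,\CC^n)$. Now multiply over all handles.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof}
Apply Proposition~\ref{P:handles} to $W=M\times[0,1]$. We have $\chi(W)=\chi(M)=0$. Reversing the
orientation of $M$ replaces $\Gamma$ by $-\Gamma$ and does not change \eqref{E:Rv}. Therefore
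\[
  R(M,E)^2\ =\ 1.
\]

Identify the parallel sections over a simplex with the fiber at its barycenter. Then $I$, $\partial$
and $m(v)$ depend continuously on $\n$. So do $P$ and $\Pi_\lambda$, as long as no eigenvalue has
modulus $\lambda$. By the first formula in \eqref{E:F}, $R$ is continuous on
$\Flat(E)$.\footnote{We use the $C^\infty$ topology. The conclusion also holds for the $C^0$
topology, since $R$ is gauge invariant and a flat connection $C^0$-close to $\n$ is gauge equivalent
to one $C^\infty$-close to $\n$. To see this, match parallel frames of the two connections over
finitely many convex balls and patch by a partition of unity.} This proves (i).

Let $\n$ be acyclic and Hermitian. Then $\delta$ is the adjoint of $\n$, so $\Delta$ is positive and
$\tau_\n(1)>0$. The dual connection is isomorphic to the complex conjugate of $\n$, so
$\rho_{\eps,\gro}(\n^*)=\overline{\rho_{\eps,\gro}(\n)}$. Now \eqref{E:dual} gives
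$R=(-1)^z\,\tau_\n(1)\,|\rho_{\eps,\gro}(\n)|^2$. As $R=\pm1$, this proves (ii). \qed

\begin{Rem}\label{R:circle}
The factor $(-1)^z$ cannot be omitted. Let $E$ be the trivial line bundle over $\mathbb R/\ZZ$. The
space $\Flat(E)$ is connected and contains acyclic Hermitian connections. For the trivial connection
and $\lambda=0$, the space $V$ is spanned by $1$ and $dx$, and $\Pi_0(\Delta)=1$. The element
$1\otimes(i\,dx)^{-1}$ is balanced, whereas $\rho_{\eps,\gro}=\pm1\otimes(dx)^{-1}$. So
$R_\calC=-1$. The same example shows that Conjecture~4.6 of \cite{BK} needs a sign correction.
\end{Rem}

\section{The Cappell-Miller and Burghelea-Haller Torsions}

In this section, which is not needed for Theorem~\ref{T:main}, we recover the other two comparison
theorems of \cite{BK}.

\subsection{The Cappell-Miller torsion}
In the description of \cite[Definition~5.4]{BK}, the Cappell-Miller torsion is
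$T_\n=\Pi_\lambda(\Delta)^{-1}\,\phi(e)\otimes\phi(e)$, with $e\in\Det V$ balanced. Thus
$\tau_\n(T_\n)=1$ by \eqref{E:tau}, and Theorem~\ref{T:main} reads
\[
  T_\n\ =\ R_\calC\cdot e^{-2\pi i\Argc}\,\rho_{\eps,\gro}(\n)\otimes\rho_{\eps,\gro}(\n).
\]

\subsection{The Burghelea-Haller torsion}
Let $b$ be a non-degenerate symmetric bilinear form on $E$, let $\n'$ be the connection dual to $\n$
with respect to $b$, and let $\Gamma=\Gamma(g)$. The transpose of $\n$ for the form
$\beta(\omega,\omega')=\int_Mb(\omega\wedge*\omega')$ is $\n^\#=\Gamma\n'\Gamma$. Let $V_b$ be the
spectral subspace of $\Delta_b=\n\n^\#+\n^\#\n$ for the eigenvalues of modulus $\le\lambda$, and let
$c\in\Det V_b$ be given by $\beta$-orthonormal bases. The form of \cite{BH} is defined by
$\tauBH_{b,\n}(\phi(c))=\Pi_\lambda(\Delta_b)$. The doubling argument below is due to Braverman and
Kappeler \cite{BKBH}; here it needs only Theorem~\ref{T:metric}.

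\begin{Thm}\label{T:BH}
$\tauBH_{b,\n}=\pm\tau_\n$.
\end{Thm}
\begin{proof}
Under the pairing $\int_Mb(\omega\wedge\omega')$, the transpose of $\n$ is $\pm\n'$, that of
$\Delta$ is the corresponding operator for $\n'$, and that of $\Delta_b$ is $\Gamma\Delta_b\Gamma$.
Transposition does not change $\Pi_\lambda$, because it replaces the degree $j$ by $d-j$ and the
alternating product of the determinants is $1$. The spectral subspaces of transposed operators are
dual complexes. Passing to dual bases defines linear isomorphisms $x\mapsto x^*$ of determinant
lines, which commute with $\phi$ up to sign \cite{Mi2} and take balanced elements to balanced
elements. In particular, $\tau_{\n'}(x^*)=\tau_\n(x)$.

Give $E\oplus E$ the connection $\n\oplus\n'$ and the chirality operators
$\Gamma\otimes\left(\begin{smallmatrix}\cos s&\sin s\\ \sin s&-\cos s\end{smallmatrix}\right)$.
We evaluate the quadratic form at $x\otimes x^*$, where $x=\phi(c)$. For $s=0$ the value is
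$\tau_\n(x)\,\tau_{\n'}(x^*)=\tau_\n(x)^2$. For $s=\pi/2$ the Laplacian is
$\Delta_b\oplus\Gamma\Delta_b\Gamma$, and $c\otimes\Gamma c\in\Det(V_b\oplus\Gamma V_b)$ is
balanced. The operator $\Gamma$ sends each vector of an orthonormal basis to $\pm i^r$ times the
dual basis vector. Since $V_b$ has Euler characteristic zero, $\Gamma c=\pm c^*$. So the value is
$\Pi_\lambda(\Delta_b)^2=\tauBH_{b,\n}(x)^2$. The two values agree by Theorem~\ref{T:metric}.
\end{proof}

\end{document}
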